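\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathbf M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\da}{\downarrow}
\newcommand{\res}{{\restriction}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cf}{\mathrm{cf}}

\begin{document}

\begin{center}\bf
ON ELEMENTARY SUBMODELS OF AN UNSUPERSTABLE\\
HOMOGENEOUS STRUCTURE IN SMALL AND SINGULAR POWERS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

A stable unsuperstable homogeneous structure $\M$ has, in every power
$\kappa<|\M|$ above its L\"owenheim--Skolem number, $2^\kappa$ elementary
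submodels none of which is elementarily embeddable into another. For a
countable vocabulary this covers all uncountable $\kappa<|\M|$.

\bigskip\bigskip

In what follows, $\M$ is a homogeneous structure of vocabulary $\tau$ which is
stable but not superstable. By the stability spectrum theorem ([Sh1], [HS1]
Theorem 1.17), $\M$ is then unstable in arbitrarily large cardinals. We use
$\M$ as a monster model, and take $|\M|$ strongly inaccessible only to have
room for the constructions. Models are elementary submodels of $\M$, and all
models, parameter sets and cardinals $\kappa$ are smaller than $|\M|$. A model
is $\xi$-saturated if it realizes all types over its subsets of power $<\xi$
which are realized in $\M$. It is locally $\xi$-saturated if each of its finite
subsets lies in a $\xi$-saturated submodel.

We write $\lambda(\M)$ for the first stability cardinal and $\lambda$ for the
first regular cardinal $\ge\lambda(\M)$; so $\M$ is $\lambda$-stable. The
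L\"owenheim--Skolem number $\mu$ is the least infinite cardinal such that, in
any model, every subset of power $\le\mu$ lies in an elementary submodel of
power $\le\mu$. By the Tarski--Vaught test, $\mu\le|\tau|+\omega$ and
$\mu\le\lambda(\M)$.

Nonstructure for such $\M$ was studied in [Hy] in the presence of Skolem
functions. Without them, Hyttinen and Shelah [HS2] found $2^\kappa$
non-isomorphic models in each regular $\kappa=\kappa^\omega>\lambda$. In [HS3]
Theorem 4.3 they improved this to pairwise non-embeddable, locally saturated
models in each regular $\kappa>\lambda$. These results leave out all singular
cardinals and, since $\lambda(\M)\ge2^\omega$, all cardinals up to the
continuum. Grossberg and Shelah [GS] reach such cardinals for infinitary
sentences, but they need a Ramsey cardinal. The following is a theorem of ZFC.

\begin{theorem}\label{main}
For every cardinal $\kappa>\mu$, in particular for every
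$\kappa>|\tau|+\omega$, there are $2^\kappa$ models of power $\kappa$ none of
which is elementarily embeddable into another. If $\kappa>\lambda$, they can be
chosen locally $\lambda$-saturated.
\end{theorem}

For countable $\tau$ this range is the best possible. Indeed, let $\M$ consist
of the $\omega$-sequences from a large set, with the equivalence relations
$x\res n=y\res n$. A back-and-forth argument shows that all its countable
models are isomorphic.

If $\mu$ is uncountable, one may also ask about $\kappa=\mu$, since an
unsuperstable first-order theory $T$ has $2^\kappa$ models in every
$\kappa\ge|T|+\omega_1$, see [Sh2]. Here we prove the following.

\begin{theorem}\label{edge}
Let $\kappa\ge\mu$ be uncountable. There are $2^\kappa$ non-isomorphic models
of power $\kappa$ in each of these cases:

(i) $\kappa\le\theta^\omega$ and $2^\theta<2^\kappa$ for some infinite $\theta$,

(ii) $\kappa^\omega=\kappa$,

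(iii) $\cf(\kappa)=\omega$, $\sigma^\omega<\kappa$ for all $\sigma<\kappa$, and
arbitrarily large regular $\sigma<\kappa$ have a non-reflecting stationary
subset consisting of ordinals of cofinality $\omega$.

\noindent So if $V=L$, the conclusion holds for every uncountable $\kappa\ge\mu$.
\end{theorem}

The last sentence follows from (ii) and (iii) by GCH and Jensen's squares. We
do not know whether the case $\kappa=\mu>\omega$ is provable in ZFC. For
unstable homogeneous structures, which have the order property ([Sh1], [GL]),
the corresponding results are in [Sh5] and [HS3].

The main step is Lemma \ref{system}. We construct primary models along a tree,
following [HS2] Lemma 4, which goes back to [Sh2] XII.4. We do it so that all
isomorphisms between finitely generated ordered subtrees lift coherently to the
models. (For earlier uses of such models and of liftings of tree isomorphisms,
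compare [FHW] and [HM].) This replaces the partition theorem of [GS]. There are
only countably many isomorphism types of such subtrees, so the models can
afterwards be cut down to power $\mu$, however large $\lambda$ is. We then
apply the system to Shelah's trees from [Sh6].

We begin with some standard stability theory, in the form in which we need it.
A set is \emph{small} if it has power $\le\lambda$, and a model is \emph{rich}
if it is $\lambda^+$-saturated. Letters $a,b,c,d$ denote finite sequences,
$AB$ stands for $A\cup B$, and $B\equiv_AB'$ means $\tp(B/A)=\tp(B'/A)$.

\begin{fact}[{[HS1] Lemmas 1.1 and 1.2}]\label{basic}
(i) A complete type over a set, in any number $<|\M|$ of variables, is realized
in $\M$ if all its restrictions to finitely many variables and parameters are.

(ii) An infinite order-indiscernible sequence over a set is an indiscernible
set over it. No formula with parameters divides an indiscernible set into two
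parts of power $\ge\lambda$.

(iii) For all $a$ and $A$ there is a small $E\subseteq A$ over which $\tp(a/A)$
does not split, that is, $d\equiv_Ed'$ implies $d\equiv_{Ea}d'$ for all
$d,d'\in A$.
\end{fact}

For rich $\C$ we write $B\da_\C C$ if for every $b\in B$, $\tp(b/\C C)$ does
not split over some small subset of $\C$.

\begin{lemma}\label{ind}
Let $\C$ and $\C'$ be rich.

(i) For all $B$ and $C$ there is $B'\equiv_\C B$ with $B'\da_\C C$, and
$\tp(B'/\C C)$ is unique. Also, $B\da_\C C$ holds iff it holds for all finite
parts of $B$ and $C$.

(ii) If $B\da_\C C$ and $\C\subseteq\C'\subseteq\C C$, then $B\C'\da_{\C'}C$.

(iii) If $B\da_\C C$, $\C'\subseteq\C B$ and $B'\da_{\C'}\C BC$, then
$BB'\da_\C C$.

(iv) If $B\da_\C C$, then $C\da_\C B$.

(v) $B\da_\C C$ iff for all small $B_0\subseteq B$ and $D\subseteq\C C$ there
is $B_0'\subseteq\C$ with $B_0'\equiv_DB_0$.
\end{lemma}

\begin{proof}
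(i): For $b\in B$ take a small $E\subseteq\C$ over which $\tp(b/\C)$ does not
split. For $d\in\C C$ prescribe $b'd\equiv bd_0$, where $d_0\in\C$ and
$d_0\equiv_Ed$. This depends neither on $d_0$ nor on $E$, as we may enlarge
$E$. So Fact \ref{basic}(i) gives $B'$. Any extension which does not split over
a small subset of $\C$ obeys the same rule. This gives uniqueness and finite
character.

(ii) is immediate from the definition.

(iii): Let $b\in B$, $b'\in B'$, and let $\tp(b'/\C BC)$ not split over a small
$E'\subseteq\C'$. Take a small $E\subseteq\C$ over which no $\tp(c/\C C)$,
$c\in E'b$, splits. For $d,d'\in\C C$, $d\equiv_Ed'$ implies
$d\equiv_{EE'b}d'$, and hence $d\equiv_{Ebb'}d'$.

(iv): Let $b\da_\C c$. Choose $b_0,c_0,b_1,c_1,\dots$ with $b_i\equiv_\C b$ and
$c_i\equiv_\C c$, each independent from the earlier ones over $\C$. By (i),
$(b_ic_i)_{i<\omega}$ is order-indiscernible over $\C$, hence indiscernible.
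So $bc\equiv_\C b_1c_0\equiv_\C b_0c_1$, and $c\da_\C b$.

(v): Suppose $B\da_\C C$. By (iv) and (ii) there is a small $E\subseteq\C$ over
which no $\tp(d/\C B)$, $d\in D$, splits. Any $B_0'\subseteq\C$ with
$B_0'\equiv_EB_0$ will do. Conversely, let $c\in C$ and let $\tp(c/\C)$ not
split over a small $E\subseteq\C$. Witnesses for the splitting of
$\tp(c/\C B)$ over $E$ could be moved into $\C$ over $Ec$. So there are none,
and $C\da_\C B$.
\end{proof}

\begin{lemma}\label{chain}
There are $a$ and rich models $\C_0\subseteq\C_1\subseteq\cdots$ such that
$a\da_{\C_n}\C_{n+1}$ fails for every $n<\omega$.
\end{lemma}

\begin{proof}
This is a variant of [HS1] Lemma 5.1. If it fails, we show by induction that
$\M$ is $\xi$-stable for all $\xi\ge2^\lambda$. For $\xi=2^\lambda$ use the
stability spectrum theorem. Let $|A|=\xi>2^\lambda$. By the induction
hypothesis, $A$ is covered by an increasing chain of rich models $\B_i$,
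$i<\cf(\xi)$, of power $<\xi$. For every $a$ there is $i$ such that
$a\da_{\B_i}\B_j$ for all $j>i$. Then $i$ and $\tp(a/\B_i)$ determine
$\tp(a/A)$, which leaves at most $\xi$ possibilities.
\end{proof}

Fix such $a$ and $\C_n$, and let $\C_\omega$ be the set $a\cup\bigcup_n\C_n$.
By Lemma \ref{ind}(i) there are $b_n\in\C_{n+1}$ and formulas $\varphi_n$ such
that $\varphi_n(a,b_n)$ holds, while $\neg\varphi_n(a',b_n)$ holds whenever
$a'\equiv_{\C_n}a$ and $a'\da_{\C_n}\C_{n+1}$.

We say that $c$ is \emph{isolated over $A$ by} $E\subseteq A$ if $c'\equiv_Ec$
implies $c'\equiv_Ac$. By homogeneity we then have:

\medskip
$(*)$ if $g$ is elementary, $E\subseteq\mathrm{dom}(g)\subseteq A$ and $d$
realizes $g(\tp(c/E))$, then $g\cup\{(c,d)\}$ is elementary.
\medskip

\noindent A \emph{construction} of $\B$ over $A$ is a sequence
$(c_i,E_i)_{i<\gamma}$ such that $\B=A\cup\{c_i\mid i<\gamma\}$, $E_i$ is small,
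and $c_i$ is isolated over $A\cup\{c_j\mid j<i\}$ by $E_i$.

\begin{lemma}\label{constr}
Over every set there is a construction of a rich model.
\end{lemma}

\begin{proof}
Given $c$, $A$ and a small $E\subseteq A$, some $c'\equiv_Ec$ is isolated over
$A$ by a small set. Otherwise let $\sigma$ be least with $2^\sigma>\lambda$,
and build a binary tree of height $\sigma$ of contradictory extensions of
$\tp(c/E)$ over small subsets of $A$, using Fact \ref{basic}(i) at limits.
This gives $2^\sigma$ types over a small set, which is impossible. Now
realize all types over small subsets in this way, and repeat $\lambda^+$ times.
\end{proof}

Fix an uncountable $\kappa$, and let $T$ be the set of sequences of length
$\le\omega$ of ordinals $<\max(\kappa,\lambda)$. Finite sequences are
\emph{nodes}, the others are \emph{branches}, and $\unlhd$ is the initial
segment relation. For a nonempty node $s$, $s^-$ is its predecessor and
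$[s]=\{t\in T\mid s\unlhd t\}$. A \emph{tree} is a nonempty subset of $T$
closed under initial segments. Let $U$ be the set of trees consisting of the
initial segments of finitely many sequences. The letters $u,v,w$ always denote
members of $U$. Note that $U$ is closed under $\cup$ and $\cap$, and that a
branch belongs to $u$ if all its proper initial segments do.

An \emph{isomorphism} of trees is a bijection preserving $\unlhd$ and the
lexicographic order. There is at most one isomorphism between two members of
$U$, and there are countably many isomorphism types. We fix a
\emph{representative} of each type.

First we copy the chain freely along $T$, as in [Hy] and [HS2].

\begin{lemma}\label{copies}
There are elementary maps $f_t$, $t\in T$, with domain
$\C_{\mathrm{length}(t)}$ and with $f_s\subseteq f_t$ for $s\unlhd t$, such that
the following holds. Write $A_t$ for the range of $f_t$,
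$A_X=\bigcup_{t\in X}A_t$, $a_\eta=f_\eta(a)$ for branches $\eta$, and
$b_s=f_s(b_n)$ for nodes $s$ of length $n+1$.

(i) $A_{[s]}\da_{A_{s^-}}A_{T-[s]}$ for all nonempty nodes $s$.

(ii) If $h$ is an isomorphism from $(u,\unlhd)$ onto $(u',\unlhd)$, then
$\bigcup_{t\in u}f_{h(t)}f_t^{-1}$ is elementary.

(iii) If $\eta$ is a branch and $s^-=\eta\res n$, then $\varphi_n(a_\eta,b_s)$
holds iff $s\unlhd\eta$.
\end{lemma}

\begin{proof}
We show that for each $u$ there are maps $f_t$, $t\in u$, which satisfy (i) with
$u$ in place of $T$, and that they are unique up to an automorphism of $\M$. We
use induction on the number of maximal elements of $u$. If there is only one,
this is clear. Otherwise let $t$ be maximal, let $u'$ be generated by the other
maximal elements, and let $r$ be the longest initial segment of $t$ in $u'$.
Condition (i) requires $A_t\da_{A_r}A_{u'}$, which gives uniqueness.

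For existence choose $f_t\supseteq f_r$ with this property, and let $s\in u$ be
a nonempty node. If $s\in u'$ and $s\unlhd t$, then
$A_r\subseteq A_{u'\cap[s]}$ and Lemma \ref{ind}(iii) gives (i) for $s$. If
$s\in u'$ and $s$ is not an initial segment of $t$, then
$A_r\subseteq A_{u'-[s]}$ and we use Lemma \ref{ind}(iii) and symmetry. If
$s\notin u'$, then $A_r\subseteq A_{s^-}\subseteq A_t$ and we use Lemma
\ref{ind}(ii) and symmetry.

By uniqueness, the types of these configurations cohere under restriction. Fact
\ref{basic}(i) and finite character now give (i) for $T$, and uniqueness gives
(ii). For (iii), note that $a_\eta\da_{A_{\eta\res n}}A_s$ unless
$s\unlhd\eta$.
\end{proof}

\begin{lemma}\label{retract}
For every $u$ and small $B\subseteq A_T$ there is an elementary map $g$ with
domain $B$ which fixes $B\cap A_u$ pointwise and satisfies
$g(B\cap A_v)\subseteq A_{u\cap v}$ for all $v$.
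\end{lemma}

\begin{proof}
Let $s$ range over the minimal elements of $T-u$. These are nodes, and
$s^-\in u$. By Lemmas \ref{copies}(i) and \ref{ind}(v),
$A_{[s]}\cap A_{T-[s]}=A_{s^-}$. So the sets $B_s=(B\cap A_{[s]})-A_u$
partition $B-A_u$, and $A_u\cap A_v=A_{u\cap v}$ for all $v$.

Well-order the nonempty sets $B_s$ and move them one at a time into $A_{s^-}$,
over the current image of $B-B_s$. This image is a small subset of
$A_{T-[s]}$, so Lemma \ref{ind}(v) applies. The map stays elementary at limit
steps, since each element is moved at most once. Finally, if $B_s$ meets
$A_v$, then $v$ meets $[s]$, and so $s^-\in u\cap v$.
\end{proof}

\begin{lemma}\label{system}
There are rich models $\N_u$, $u\in U$, and for every isomorphism $h:u\to u'$
an elementary bijection $\pi_h:\N_u\to\N_{u'}$, such that

(i) $A_u\subseteq\N_u$, with equality if $u$ is a finite chain, and
$\N_v\subseteq\N_u$ if $v\subseteq u$,

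(ii) $\pi_{h'h}=\pi_{h'}\pi_h$, $\pi_{h\res v}\subseteq\pi_h$ for
$v\subseteq u$, and $\pi_hf_t=f_{h(t)}$ for $t\in u$,

(iii) $\N_v\da_{\N_{u\cap v}}\N_u$ for all $u$ and $v$.
\end{lemma}

\begin{proof}
Let the rank of $u$ be $\omega\cdot k+l$, where $k$ is the number of branches
of $u$ and $l$ is the number of its nodes which lie on none of them. A proper
subtree has smaller rank. By induction on the rank we shall choose a
construction $(c^u_i,E^u_i)_{i<\gamma_u}$ of a rich model $\N_u$ over
$$N^-_u=A_u\cup\bigcup_{v\subsetneq u}\N_v,$$
taking the empty construction if $N_u^-$ is already rich. This gives (i).

We first prove two claims. They hold at every stage of the induction, however
the constructions are chosen. Well-order the indices $(u,i)$ by $\prec$: first
by the rank of $u$, then by a fixed well-ordering of $U$, then by $i$. Call
$(u,i)$ \emph{good} if $c^u_i$ is isolated by $E^u_i$ over
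$$Y^u_i=A_T\cup\{c^w_j\mid(w,j)\prec(u,i)\}.$$
Let $B\subseteq A_T$ and a set $Z$ of indices be small. We call $(B,Z)$
\emph{closed} if for all $(w,j)\in Z$,
$$E^w_j\subseteq(B\cap A_w)\cup\{c^v_k\mid(v,k)\in Z,\ (v,k)\prec(w,j),\
v\subseteq w\}.$$
Any such pair can be enlarged to a closed one in $\omega$ steps, adding only
indices which precede some member of $Z$.

\medskip
{\bf Claim 1.} Let $(B,Z)$ be closed, let all members of $Z$ be good, and let
$u\in U$. The map $g$ of Lemma \ref{retract} extends elementarily to all
$c^w_j$, $(w,j)\in Z$, so that $g(c^w_j)=c^w_j$ if $w\subseteq u$, and
$g(c^w_j)\in\N_{u\cap w}$ otherwise.

\medskip
We extend $g$ along $\prec$. By $(*)$, at $(w,j)$ it suffices to realize
$g(\tp(c^w_j/E^w_j))$. If $w\subseteq u$, then $g$ fixes $E^w_j$ pointwise, and
$c^w_j$ is a realization. Otherwise $g(E^w_j)$ is a small subset of the rich
model $\N_{u\cap w}$, and we find a realization there. This proves Claim 1.

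\medskip
{\bf Claim 2.} All indices are good.

\medskip
Assume this below $(u,i)$, and put $c=c^u_i$ and $E=E^u_i$. Let $c'\equiv_Ec$
and $d\in Y^u_i$. Choose a closed pair $(B,Z)$, with $Z$ below $(u,i)$, which
covers $d$, and which covers $E$ by elements of $A_u$ and elements $c^w_j$ with
$w\subseteq u$. Extend the map of Claim 1 to an automorphism $G$. Then $G$ fixes
$E$ pointwise. If $(w,j)\in Z$ and $w\not\subseteq u$, then
$u\cap w\subsetneq u$, because the rank of $w$ is at most that of $u$. Hence
$G(d)$ lies in $N^-_u\cup\{c^u_j\mid j<i\}$, over which $c$ is isolated by $E$.
So $G(c)\equiv_{G(d)}G(c')$, that is, $c\equiv_dc'$. This proves Claim 2.

\medskip
To get (iii), take small subsets of $\N_v$ and $\N_u$. Cover them by a closed
pair, using $A_v$ and subtrees of $v$ for the first, and $A_u$ and subtrees of
$u$ for the second. The map of Claim 1 fixes the second set pointwise and takes
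the first into $\N_{u\cap v}$. So Lemma \ref{ind}(v) applies.

It remains to choose the constructions so that, for each isomorphism
$h:u\to u'$, we have $\gamma_u=\gamma_{u'}$ and the rules
$$f_t(x)\mapsto f_{h(t)}(x)\quad(t\in u),\qquad
c^w_j\mapsto c^{h(w)}_j\quad(w\subseteq u)$$
define an elementary map $\pi_h$ taking each $E^w_j$ onto $E^{h(w)}_j$. Then
(ii) is clear. Suppose this has been done for the ranks below that of $u$.

The same rules, restricted to $w\subsetneq u$, define an elementary bijection
$\pi^-_h:N^-_u\to N^-_{u'}$. To see this, start with the map on $A_u$ given by
Lemma \ref{copies}(ii), and add the elements $c^w_j$ in the order $\prec$. At
$(w,j)$, the map built so far has domain within $Y^w_j$ and agrees with
$\pi_{h\res w}$ on $E^w_j$. Since $\pi_{h\res w}$ is elementary, Claim 2 and
$(*)$ allow us to send $c^w_j$ to $c^{h(w)}_j$.

Now choose a construction for each representative $u$ of the present rank, by
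Lemma \ref{constr}. For every $h:u\to u'$ with $u'\ne u$, extend $\pi^-_h$ to an
automorphism of $\M$, and let the construction for $u'$ be the image of that
for $u$. Then $\pi_h$ is elementary. Every other isomorphism of this rank
factors through a representative.
\end{proof}

\begin{lemma}\label{same}
Suppose $u\cap v=u\cap v'=w$, and $h:v\to v'$ is an isomorphism which fixes $w$
pointwise. Then $d\equiv_{\N_u}\pi_h(d)$ for all $d\in\N_v$.
\end{lemma}

\begin{proof}
The two sequences have the same type over $\N_w$, and both are independent from
$\N_u$ over $\N_w$.
\end{proof}

\begin{definition}
A \emph{subsystem} is a family of models $\A_u\subseteq\N_u$, $u\in U$, such that

(i) $a_\eta,b_s\in\A_u$ for all branches $\eta\in u$ and nonempty nodes $s\in u$,

(ii) $\A_v\subseteq\A_u$ if $v\subseteq u$,

(iii) $\pi_h(\A_u)=\A_{u'}$ for every isomorphism $h:u\to u'$.

\noindent For a tree $I$ we then put $\A_I=\bigcup_{u\subseteq I}\A_u$.
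\end{definition}

This union is directed, so $\A_I$ is a model. By Lemma \ref{copies}(iii), the
$a_\eta$ are distinct, and so are the $b_s$ for the successors $s$ of any one
node. Hence $|\A_I|=\kappa$ if $|I|=\kappa$ and all $\A_u$ have power
$\le\kappa$.

\begin{lemma}\label{thin}
There is a subsystem consisting of models of power $\le\mu$. There is also one
consisting of locally $\lambda$-saturated models of power $\le\lambda$.
\end{lemma}

\begin{proof}
Let $X^0_u$ consist of the entries of the $a_\eta$ and $b_s$ with
$\eta,s\in u$. Given the sets $X^n_u$, choose for each representative $u$ a
model $\B^n_u$ of power $\le\mu$ with $X^n_u\subseteq\B^n_u\subseteq\N_u$.
Transfer these models to all members of $U$ by the maps $\pi_h$, and put
$X^{n+1}_u=\bigcup_{v\subseteq u}\B^n_v$. This set has power $\le\mu$, as the
union is countable. The models $\A_u=\bigcup_n\B^n_u$ form a subsystem. For the
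second statement take the $\B^n_u$ to be $\lambda$-saturated of power
$\lambda$. This is possible because $\lambda$ is regular, $\M$ is
$\lambda$-stable and $\N_u$ is rich.
\end{proof}

The trees come from the main theorem of [Sh6] \S2, together with Claim 1.9(1)
there. In the terminology of its Definitions 1.1 and 1.4, we use the
$(2^\kappa,\kappa,\mu,\aleph_0)$-super bigness property.

\begin{fact}[Shelah]\label{trees}
For all cardinals $\kappa>\mu\ge\omega$ there are $2^\kappa$ trees
$\subseteq\kappa^{\le\omega}$ of power $\kappa$ such that the following holds for
any distinct $I,J$ among them. For every large enough regular $\chi$ and
$x\in H(\chi)$ there are a branch $\eta\in I$ and elementary submodels
$H_0\subseteq H_0'\subseteq H_1\subseteq H_1'\subseteq\cdots$ of $(H(\chi),\in)$
such that

(i) $I,J,\mu,x\in H_0$, and $H_n\cap\mu=H_0\cap\mu$ for all $n$,

(ii) for every $n$ there is $k$ with $\eta\res k\in H_n$ and
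$\eta\res(k+1)\in H_n'-H_n$,

(iii) for every branch $\nu\in J$ and all large enough $n$,
$\{\nu\res l\mid l<\omega\}\cap H'_n\subseteq H_n$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
Take the first subsystem of Lemma \ref{thin}. (For the last assertion take the
second one, and read $\lambda$ for $\mu$.) List the finite sequences from
$\A_u$ as $d^u_\alpha$, $\alpha<\mu$, so that $\pi_h(d^u_\alpha)=d^{u'}_\alpha$
for all isomorphisms $h:u\to u'$. Let $I\ne J$ be trees from Fact \ref{trees},
and suppose that $F:\A_I\to\A_J$ is elementary. For each nonempty node $s\in I$
choose $v(s)\subseteq J$ and $\alpha(s)<\mu$ with
$F(b_s)=d^{v(s)}_{\alpha(s)}$. Apply Fact \ref{trees}, with $x$ consisting of
these two functions and the set of representatives.

Choose $u\subseteq J$ with $F(a_\eta)\in\A_u$. Apart from the initial segments
of its finitely many branches, $u$ has only finitely many elements, and each
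element lies in $H'_n-H_n$ for at most one $n$. So by Fact \ref{trees}(iii) we
can fix $n$ with $u\cap H'_n\subseteq H_n$. Let $k$ be as in Fact
\ref{trees}(ii), and put $s=\eta\res(k+1)$ and $w=u\cap v(s)$.

The countable set $v(s)$ belongs to $H'_n$, so it is a subset of $H'_n$. Hence
$w\subseteq H_n$, and $w\in H_n$ since $w$ is finitely generated. Also
$\alpha(s)\in H'_n\cap\mu\subseteq H_n$. The set $u-w$ has finitely many minimal
elements; let $Q$ be the set of those which lie in $H_n$. By elementarity there
is a node $r\in I\cap H_n$ which shares the following properties with $s$:

(a) $r^-=\eta\res k$ and $\alpha(r)=\alpha(s)$,

(b) $w\subseteq v(r)$, and the pair $(v(r),w)$ has the same isomorphism type as
$(v(s),w)$,

(c) $v(r)\cap Q=\emptyset$.

\noindent For (b), note that each of the countably many types of pairs has an
instance in $H_0$.

Since $v(r)\subseteq H_n$, it contains no minimal element of $u-w$. So
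$u\cap v(r)=w$. The isomorphism $h:v(s)\to v(r)$ maps $w$ onto itself, hence
fixes it pointwise, and $\pi_h(F(b_s))=F(b_r)$. By Lemma \ref{same}, $F(b_s)$
and $F(b_r)$ have the same type over $F(a_\eta)$. Thus
$\varphi_k(a_\eta,b_r)$ holds. But $r\ne s$ because $s\notin H_n$, and this
contradicts Lemma \ref{copies}(iii).
\end{proof}

We turn to Theorem \ref{edge}. For a branch $\eta$, let $\eta^+_n$ be
$\eta\res n$ followed by $\eta(n)+1$, and put
$$q_\eta=\{\varphi_n(x,b_{\eta\res(n+1)})\wedge\neg\varphi_n(x,b_{\eta^+_n})
\mid 0<n<\omega\}.$$

\begin{lemma}\label{omit}
For any subsystem and any tree $I$, $q_\eta$ is realized in $\A_I$ iff
$\eta\in I$.
\end{lemma}

\begin{proof}
If $\eta\in I$, use $a_\eta$. If $\eta\notin I$ and $u\subseteq I$, choose $n>0$
with $\eta\res n\notin u$. By Lemma \ref{same}, $b_{\eta\res(n+1)}$ and
$b_{\eta^+_n}$ have the same type over $\N_u$.
\end{proof}

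For a finite sequence $\bar\nu$ of branches, $a_{\bar\nu}$ denotes the
corresponding sequence of the $a_\nu$.

\begin{lemma}\label{psi}
For every $n$ there are branches $\zeta,\zeta',\bar\nu$ through one node of
length $n$, with $\zeta,\zeta'$ not in $\bar\nu$, and a formula $\psi_n$ such
that $\psi_n(a_\zeta,a_{\bar\nu})\wedge\neg\psi_n(a_{\zeta'},a_{\bar\nu})$ holds.
\end{lemma}

\begin{proof}
Otherwise, changing one entry at a time, we see that the $a_\nu$ with $\nu$
through a given node of length $n$ form an indiscernible set. If $s$ is a
successor of this node, $\varphi_n(x,b_s)$ contradicts Fact \ref{basic}(ii).
\end{proof}

Fix a countable $\tau_0\subseteq\tau$ in which all $\varphi_n$ and $\psi_n$ are
written. In the cases (ii) and (iii) we need a more saturated subsystem.

\begin{lemma}\label{closed}
In the cases (ii) and (iii) of Theorem \ref{edge} there is a subsystem with
$|\A_u|\le\kappa$, and there are sets $A^m_u$ with
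$\A_u=\bigcup_{m<\omega}A^m_u$, increasing in $m$, such that the following holds.
Let $p(x)$ be a set of $\tau_0$-formulas over a countable subset of
$\bigcup_vA^m_v$. If $p$ is realized in $\N_u$, then it is realized in $A^m_u$.
In the case (ii) we can have $A^m_u=\A_u$.
\end{lemma}

\begin{proof}
Choose elementary submodels $K_0\subseteq K_1\subseteq\cdots$ of a large
$H(\chi)$, each of power $\le\kappa$ and closed under $\omega$-sequences, whose
union $K$ includes $\kappa$. Let $K_0$ contain all the objects fixed so far. In
the case (ii) take them all equal. For a representative $u$ put
$A^m_u=\N_u\cap K_m$, and transfer these sets by the maps $\pi_h$. Then
$A^m_u=\N_u\cap K_m$ for every $u\in K_0$. Each finite subset of $\N_u\cap K$,
$u\in K_0$, lies in an elementary submodel of $\N_u$ of power $\le\mu$ which is
an element, and so a subset, of $K$. It follows that we get a subsystem.

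Given $p$ and $u$, take a countable tree which includes $u$ and the trees $v$
needed for the parameters. Map it isomorphically into $\omega_1^{\le\omega}$,
and apply the union of the corresponding maps $\pi_h$. In this way we may assume
that $u\in K_0$ and $p\subseteq K_m$. Then $p\in K_m$, and elementarity applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}(i) and (ii)]
(i): This is the counting argument of [Sh2] VIII. Use the first subsystem of
Lemma \ref{thin}. For $X\subseteq\theta^\omega$ of power $\kappa$ let
$I(X)=\theta^{<\omega}\cup X$. By Lemma \ref{omit}, $X$ can be recovered from
$\A_{I(X)}$ together with the family of the $b_s$, $s\in\theta^{<\omega}$. A
model of power $\kappa$ has at most $\kappa^\theta\le2^\theta<2^\kappa$ such
families, and there are at least $2^\kappa$ sets $X$. So there are $2^\kappa$
isomorphism types.

(ii): We use the subsystem of Lemma \ref{closed} and a form of Shelah's black
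box [Sh4]. For $X\subseteq\kappa$ let $T(X)$ consist of the empty node and all
$t\in\kappa^{\le\omega}$ with $t(0)\in X$. Code by the ordinals $<\kappa$ all
pairs $(Y,(\vartheta_j)_{j<\omega})$, where $Y\subseteq\kappa$ is countable and
the $\vartheta_j(x)$ are $\tau_0$-formulas over $\A_{T(Y)}$. For
$\gamma\in\kappa^\omega$, let $\gamma(n+1)$ code $(Y_n,(\vartheta_{n,j})_j)$ and
put
$$Y^\gamma=\bigcup_nY_n,\qquad p^\gamma_j=\{\vartheta_{n,j}\mid n<\omega\},
\qquad\eta^\gamma_j=(\gamma(0),j,\gamma(1),\gamma(2),\dots).$$
If $\gamma(0)\notin Y^\gamma$, we call $\{\eta^\gamma_j\mid j<\omega\}$ a
\emph{trap}. Distinct traps are disjoint.

We shall accept or reject branches, never changing a decision. To \emph{treat}
the trap of $\gamma$, pick an undecided $\eta^\gamma_j$. If $p^\gamma_j$ is
realized in $\A_u$ for some $u\subseteq T(Y^\gamma)$ with no rejected branch,
accept the branches of one such $u$ and reject $\eta^\gamma_j$. (Note that
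$\eta^\gamma_j\notin u$.) Otherwise accept $\eta^\gamma_j$.

Every trap can be treated. We work in rounds of length $\le\omega$. A round
starts with any untreated trap, and whenever a branch of another untreated trap
is decided, that trap is put in the queue of the round. Each treatment decides
finitely many branches, and between rounds no branch of an untreated trap has
been decided. So an undecided branch is always available.

For nonempty $X\subseteq\kappa$ let $I(X)$ consist of the nodes and the accepted
branches of $T(X)$. It suffices to show that there is no isomorphism
$F:\A_{I(X)}\to\A_{I(Y)}$ if $X-Y\ne\emptyset$. Suppose there is one, and let
$\gamma(0)\in X-Y$. The nodes $\eta^\gamma_j\res(n+2)$ depend only on
$\gamma\res(n+1)$. So we can define $\gamma$ recursively in such a way that
$Y^\gamma\subseteq Y$ and $p^\gamma_j=F(q_{\eta^\gamma_j})$ for all $j$. Let
$\eta=\eta^\gamma_j$ be the branch picked when this trap was treated.

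If $\eta$ was rejected, then $F(q_\eta)$ is realized in $\A_{I(Y)}$, although
$\eta\notin I(X)$. This contradicts Lemma \ref{omit}. If $\eta$ was accepted,
then $F(a_\eta)$ realizes $F(q_\eta)$ and lies in some $\A_v$, $v\subseteq I(Y)$.
Let $u=v\cap T(Y^\gamma)$. By Lemma \ref{system}(iii) and finite character,
$\N_v\da_{\N_u}\A_{T(Y^\gamma)}$. So $F(q_\eta)$ is realized in $\N_u$ by Lemma
\ref{ind}(v), and in $\A_u$ by Lemma \ref{closed}. No branch of $u$ was ever
rejected. Hence $\eta$ should have been rejected, a contradiction.
\end{proof}

For the rest of the paper assume the hypothesis of Theorem \ref{edge}(iii).
Choose regular cardinals $\omega_1<\sigma_0<\sigma_1<\cdots$ with limit
$\kappa$, and non-reflecting stationary sets $S_k\subseteq\sigma_k$ of ordinals
of cofinality $\omega$. For $\alpha<\kappa$ let $k(\alpha)$ be least with
$\alpha<\sigma_{k(\alpha)}$. Split each $S_k$ into disjoint stationary sets
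$R_\alpha$, $k(\alpha)=k$. By club guessing ([Sh3] III \S2) there are branches
$\eta^\alpha_\delta$, $\delta\in R_\alpha$, with the following properties. The
first entry of $\eta^\alpha_\delta$ is $\alpha$, and its other entries increase
strictly to $\delta$. Every club of $\sigma_{k(\alpha)}$ contains all these other
entries for some $\delta\in R_\alpha$. For $X\subseteq\kappa$ put
$$I(X)=\kappa^{<\omega}\cup\{\eta^\alpha_\delta\mid\alpha\in X,\
\delta\in R_\alpha\}.$$

\begin{lemma}\label{delta}
Let $\alpha\in\kappa-Y$, and let $m_\delta<\omega$ and $u_\delta\subseteq I(Y)$
be given for $\delta\in R_\alpha$. Then there are a countably infinite
$Z\subseteq R_\alpha$, $w\in U$ and a nonempty countable set $W$ of nodes such
that

(i) $u_\delta\cap u_{\delta'}=w$ for distinct $\delta,\delta'\in Z$, and both
$m_\delta$ and the isomorphism type of $(u_\delta,w)$ are constant on $Z$,

(ii) every $s\in W$ has infinitely many immediate successors in $W$, and
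$s\unlhd\eta^\alpha_\delta$ for some $\delta\in Z$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{k(\alpha)}$ and $\eta_\delta=\eta^\alpha_\delta$. Call
$R\subseteq R_\alpha$ \emph{big} if every club of $\sigma$ contains all but
finitely many entries of some $\eta_\delta$, $\delta\in R$. Taking intersections
and diagonal intersections of clubs, we see that the sets which are not big form
a proper $\sigma$-complete normal ideal containing the non-stationary sets.

Let $(K_\beta)_{\beta<\sigma}$ be a continuous chain of elementary submodels of
a large $H(\chi)$, of power $<\sigma$ and containing all the given objects, with
$\beta\le K_\beta\cap\sigma\in\sigma$. Let $\delta\in R_\alpha$ satisfy
$K_\delta\cap\sigma=\delta$. We claim that if all proper initial segments of a
branch $\nu=\eta^{\alpha'}_{\delta'}\in u_\delta$ are in $K_\delta$, then
$\nu\in K_\delta$. Since $\alpha'\in K_\delta$, it suffices to show
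$\delta'\in K_\delta$.

If $k(\alpha')<k(\alpha)$, then $\delta'<\sigma_{k(\alpha')}<\delta$. If
$k(\alpha')=k(\alpha)$, then $\delta'\le\delta$, and $\delta'\ne\delta$ because
$R_{\alpha'}\cap R_\alpha=\emptyset$. If $k(\alpha')>k(\alpha)$, the set of
$\varepsilon$ such that $\eta^{\alpha'}_\varepsilon$ lies in some $u_\beta$ is
bounded in $\sigma_{k(\alpha')}$. As $R_{\alpha'}$ does not reflect, the ranges of
these branches become pairwise disjoint after finite sets are removed (the usual
induction on the bound, see [EM]). There is such a disjoint family in
$K_\delta$, and $\delta'$ is definable from it and one entry of $\nu$. This
proves the claim.

So $u_\delta\cap K_\delta$ is finitely generated, and it belongs to $K_\beta$
for some $\beta<\delta$. By normality there is a big set $R$ of such $\delta$ on
which $u_\delta\cap K_\delta$ has a constant value $w$, and on which $m_\delta$
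and the type of $(u_\delta,w)$ are constant. If $\delta'<\delta$ are in $R$,
then $u_{\delta'}\subseteq K_\delta$, so $u_{\delta'}\cap u_\delta=w$.

Let $W^*$ be the set of nonempty $s\in\sigma^{<\omega}$ such that for every club
$C$ there is $\delta\in R$ with $s\unlhd\eta_\delta$ and $\eta_\delta(l)\in C$
for all $l\ge\mathrm{length}(s)$. For every other nonempty
$s\in\sigma^{<\omega}$ choose a club $C_s$ for which this fails. Let $C^*$ be the
club of those $\beta>\alpha$ which belong to $C_s$ for all such
$s\in\beta^{<\omega}$. If $\delta\in R$, $n>0$ and $\eta_\delta(l)\in C^*$ for
all $l\ge n$, then $\eta_\delta\res n\in W^*$. So $W^*\ne\emptyset$. Applying the
definition of $W^*$ to the final segments of $C^*$, we also see that each
$s\in W^*$ has $\sigma$ immediate successors in $W^*$. Now choose suitable
countable $W\subseteq W^*$ and $Z\subseteq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}(iii)]
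Use the subsystem of Lemma \ref{closed}. Suppose that $\alpha\in X-Y$ and that
$F:\A_{I(X)}\to\A_{I(Y)}$ is an isomorphism. For $\delta\in R_\alpha$ write
$\eta_\delta=\eta^\alpha_\delta$ and $c_\delta=F(a_{\eta_\delta})$. Choose
$u_\delta\subseteq I(Y)$ and $m_\delta$ with
$c_\delta\in A^{m_\delta}_{u_\delta}$. Let $Z$, $w$ and $W$ be given by Lemma
\ref{delta}, and put $C=(c_\delta)_{\delta\in Z}$.

There are $2^\omega$ branches whose long enough initial segments all lie in $W$.
Only countably many of them are in $I(X)$, since a countable set of ordinals has
countable closure. Fix one, $\eta$, outside $I(X)$. Choose $\delta_j\in Z$ with
$\eta\res j\unlhd\eta_{\delta_j}$. Each ordinal occurs only finitely often among
the $\delta_j$. If $u\subseteq I(X)$, then $\eta\res n\notin u$ for some $n$, and
by Lemma \ref{same} all $a_{\eta_{\delta_j}}$, $j\ge n$, have the same type over
$\N_u$. Hence

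\medskip
$(**)$ for every $d\in\A_{I(Y)}$, $\tp(c_{\delta_j}/d)$ is eventually constant.

\medskip
{\bf Claim.} The limit of the types $\tp(c_{\delta_j}/C)$ is realized in $\N_w$.

\medskip
Choose $C^i\equiv_{\N_w}C$ for $i<\lambda^+$, each independent from the earlier
ones over $\N_w$, and let $D$ be their union. Choose
$c'_j\equiv_{\N_w}c_{\delta_j}$ with $c'_j\da_{\N_w}D$.

Let $d$ consist of finitely many of the sequences $c^i_\delta$ which make up
$D$. Replace each $c^i_\delta$ by $\pi_h(c_\delta)$, where
$h:u_\delta\to u_\varepsilon$ is the isomorphism, and a new $\varepsilon\in Z$ is
used for each pair $(i,\delta)$. These maps fix $\N_w$ pointwise. By Lemmas
\ref{system}(iii) and \ref{ind}(i), the resulting $d'\in\A_{I(Y)}$ satisfies
$d'\equiv_{\N_w}d$, and $c_{\delta_j}d'\equiv c'_jd$ for all large $j$. So by
$(**)$ the types $\tp(c'_j/d)$ are eventually constant. By Fact \ref{basic}(i)
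their limit over $D$ has a realization $c$.

Let $\tp(c/\N_wD)$ not split over a small $E\subseteq\N_wD$, and choose $i$ with
$E\subseteq\N_w\cup\bigcup_{l<i}C^l$. For every small $E'\subseteq\N_w$, Lemma
\ref{ind}(v) gives $C'\subseteq\N_w$ with $C'\equiv_{EE'}C^i$, and then
$C'\equiv_{E'c}C^i$. By the same lemma, $C^i\da_{\N_w}c$. By symmetry and that
lemma again, there is $c''\in\N_w$ with $c''\equiv_{C^i}c$. Then
$c''C\equiv c''C^i\equiv cC^i$. On each finite part, the last type agrees for
large $j$ with that of $c'_jC^i$, and so with that of $c_{\delta_j}C$. This
proves the Claim.

\medskip
By Lemma \ref{copies}(ii), this limit type is the image under $F$ of the type of
$a_\eta$ over $B=\{a_{\eta_\delta}\mid\delta\in Z\}$. By Lemma \ref{closed}, its
$\tau_0$-part is realized in $\A_w\subseteq\A_{I(Y)}$. So there are
$u\subseteq I(X)$ and $c^*\in\A_u$ such that $c^*$ and $a_\eta$ satisfy the same
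$\tau_0$-formulas over $B$.

Choose $n$ so large that $s=\eta\res n\notin u$ and $\eta\res l\in W$ for all
$l\ge n$. Let $\zeta,\zeta',\bar\nu$ be as in Lemma \ref{psi}. By Lemma
\ref{delta}(ii) there are sequences $\bar\nu_0,\bar\nu_1$ of branches
$\eta_\delta$, $\delta\in Z$, through $s$ such that the lengths of pairwise meets
in $(\eta,\bar\nu_0)$ are as in $(\zeta,\bar\nu)$, and those in
$(\eta,\bar\nu_1)$ are as in $(\zeta',\bar\nu)$. By Lemma \ref{copies}(ii),
$$\psi_n(c^*,a_{\bar\nu_0})\wedge\neg\psi_n(c^*,a_{\bar\nu_1}).$$
On the other hand, let $v$ be the finite chain of those initial segments of $s$
which lie in $u$. By Lemma \ref{copies}(ii), $a_{\bar\nu_0}$ and $a_{\bar\nu_1}$
have the same type over $A_v=\N_v$. By Lemma \ref{system}(iii), both are
independent from $\N_u$ over $\N_v$. So they have the same type over $c^*$, a
contradiction.

Thus the models $\A_{I(X)}$, $X\subseteq\kappa$, which have power $\kappa$, are
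pairwise non-isomorphic.
\end{proof}

\bigskip
\centerline{\bf References.}

\begin{itemize}
\item[{[EM]}] P. Eklof and A. Mekler, Almost Free Modules, revised edition,
North-Holland, Amsterdam, 2002.

\item[{[FHW]}] S.-D. Friedman, T. Hyttinen and A. C. Walczak-Typke, Potential
isomorphism of elementary substructures of a strictly stable homogeneous model,
Journal of Symbolic Logic 76, 2011.

\item[{[GL]}] R. Grossberg and O. Lessmann, Shelah's stability spectrum and
homogeneity spectrum in finite diagrams, Archive for Mathematical Logic 41,
2002, 1--31.

\item[{[GS]}] R. Grossberg and S. Shelah, A nonstructure theorem for an
infinitary theory which has the unsuperstability property, Illinois Journal of
Mathematics 30, 1986, 364--390.

\item[{[Hy]}] T. Hyttinen, On nonstructure of elementary submodels of an
unsuperstable homogeneous structure, Mathematical Logic Quarterly 43, 1997.

\item[{[HM]}] T. Hyttinen and M. Moreno, On the reducibility of isomorphism
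relations, arXiv:1509.05291.

\item[{[HS1]}] T. Hyttinen and S. Shelah, Strong splitting in stable homogeneous
models, Annals of Pure and Applied Logic 103, 2000; arXiv:math/9911229.

\item[{[HS2]}] T. Hyttinen and S. Shelah, On the number of elementary submodels
of an unsuperstable homogeneous structure, Mathematical Logic Quarterly 44,
1998; arXiv:math/9702228.

\item[{[HS3]}] T. Hyttinen and S. Shelah, Main gap for locally saturated
elementary submodels of a homogeneous structure, Journal of Symbolic Logic 66,
2001; arXiv:math/9804157.

\item[{[Sh1]}] S. Shelah, Finite diagrams stable in power, Annals of
Mathematical Logic 2, 1970, 69--118.

\item[{[Sh2]}] S. Shelah, Classification Theory, second edition, North-Holland,
Amsterdam, 1990.

\item[{[Sh3]}] S. Shelah, Cardinal Arithmetic, Oxford Logic Guides 29, Oxford
University Press, 1994.

\item[{[Sh4]}] S. Shelah, Black boxes, arXiv:0812.0656.

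\item[{[Sh5]}] S. Shelah, General non-structure theory, arXiv:1011.3576.

\item[{[Sh6]}] S. Shelah, A complicated family of trees with $\omega+1$ levels,
arXiv:1404.2414, version of April 21, 2026.
\end{itemize}

\end{document}
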